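\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[A short proof of the Han--Kohayakawa theorem]{A short proof of the Han--Kohayakawa theorem by shifting away from an element of minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Kohayakawa found the largest $k$-uniform intersecting families on $n>2k$ elements that lie neither in a star nor in an extremal family of the Hilton--Milner theorem. We give a short, self-contained proof of their theorem for all $k\ge3$, including every case of equality. The proof is an induction on $n$ in which we shift only away from one element of minimum degree. With this choice, a pigeonhole argument keeps the family in the class under study, and a comparison of two degrees shows that no shift ever has to be undone.
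\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a set with $n$ elements, and a \emph{$k$-uniform family} on $X$ is a collection of $k$-subsets of $X$. A family is \emph{intersecting} if no two of its members are disjoint, and \emph{non-trivial} if no element lies in all of its members. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. Symbols such as $\F_0$ and $\F_1$ below stand for any family on $X$ of the shape described.

The simplest intersecting family is the \emph{star} $\F_0$, formed by all $k$-sets through one element. It is also the largest.

\begin{theorem}[Erd\H os, Ko and Rado~\cite{EKR}]\label{thm:EKR}
For $n\ge2k$, an intersecting $k$-uniform family on $X$ has at most $\binom{n-1}{k-1}$ members.
\end{theorem}

Two constructions govern the non-trivial case. The family $\F_1$ consists of a $k$-set $B$ and all $k$-sets that meet $B$ and contain a fixed element $x\notin B$. For a $3$-set $S$, the family $\T(S)$ consists of all $k$-sets with at least two elements in $S$.

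\begin{theorem}[Hilton and Milner~\cite{HM}]\label{thm:HM}
For $k\ge3$ and $n>2k$, a non-trivial intersecting $k$-uniform family on $X$ has at most $|\F_1|=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members. The bound is attained only by $\F_1$ and, when $k=3$, by $\T(S)$.
\end{theorem}

Han and Kohayakawa~\cite{HK} determined what happens when the subfamilies of all these extremal families are forbidden. Their answer involves the following families.

\begin{definition}\label{def:families}
Let $E\subseteq X$ be an $i$-set with $2\le i\le k$, and let $x_0\in X\setminus E$. The family $\G_i=\G(E,x_0)$ consists of the $k$-sets that contain $E$ and the $k$-sets that contain $x_0$ and meet $E$. Its \emph{core} is $E+x_0$.

Let $E\subseteq X$ be a $(k-1)$-set, and let $x_0,x_1,x_2\in X\setminus E$ be distinct. The family $\J_2=\J(E,x_0,x_1,x_2)$ consists of $E+x_1$, $E+x_2$ and all $k$-sets that contain $x_0$ and meet both of these sets. Its \emph{core} is $E\cup\{x_0,x_1,x_2\}$.
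\end{definition}

These families are intersecting, and we have $\G_k=\F_1$ and $\G_2=\T(E+x_0)$. Put
\[
h(n,k)=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}-\binom{n-k-2}{k-2}+2 .
\]

\begin{theorem}[Han and Kohayakawa~\cite{HK}]\label{thm:main}
Let $k\ge3$ and $n>2k$. Suppose that the intersecting $k$-uniform family $\h$ on $X$ is contained in no $\F_0$, in no $\F_1$ and, when $k=3$, in no $\G_2$. Then $|\h|\le h(n,k)$. The families attaining this bound are exactly $\J_2$ and, when $k=4$, also $\G_2$ and $\G_3$.
\end{theorem}

For $k\ge4$ the inequality, though not the list of extremal families, already follows from~\cite[Theorem~3]{HM}. The proof in~\cite{HK} uses shifting, and most of its length goes into two difficulties. First, a shift may produce one of the forbidden families. Second, one must find all families that a shift can turn into an extremal one.

Several other proofs are known. Kupavskii~\cite{Kup} obtains the inequality for $k\ge4$ and the uniqueness for $k\ge5$ from a sharp form of Frankl's maximum degree theorem~\cite{F87}. His argument rests on the Kruskal--Katona theorem and on the switching method of Kupavskii and Zakharov~\cite{KZ}. Ge, Xu and Zhao~\cite{GXZ} combine linear algebra with Frankl's theorem. Wu, Li, Feng, Liu and Yu~\cite{WLFLY} use inequalities for cross-intersecting families and treat $k=3$ separately. In their short proof of Theorem~\ref{thm:HM}, Bulavka and Woodroofe~\cite{BW} show that, for $k\ge4$, a family as in Theorem~\ref{thm:main} can be replaced by a shifted one that is at least as large. Such a replacement does not by itself identify the extremal families.

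In this note we prove all of Theorem~\ref{thm:main} from first principles. We do not even assume Theorems~\ref{thm:EKR} and~\ref{thm:HM}; the instance of the latter that we need is supplied by the induction hypothesis. We fix an element $v$ of minimum degree and shift away from $v$ only until its link is intersecting. This removes both difficulties. At every step two target elements are available, and at least one of them is safe. After any step, $v$ is the \emph{only} element of minimum degree, which the symmetry of the extremal families rules out.

The remaining ingredients are known. Shifting, and induction on $n$ through the link of one element, go back to~\cite{EKR}. Performing only those shifts that keep a family in the class under study is an idea of Frankl and F\"uredi~\cite{FF}. The two-case estimate in Lemma~\ref{lem:link} parallels the inductive steps in~\cite{BW} and~\cite[Section~2]{WLFLY}, which are carried out for shifted cross-intersecting pairs. What appears to be new is the use of an element of minimum degree in Lemma~\ref{lem:shift} and Section~\ref{sec:noshift}.

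\section{Proof of the inequality in Theorem~\ref{thm:main}}\label{sec:ineq}

Call an intersecting $k$-uniform family \emph{admissible} if
\begin{itemize}
\item[(A1)] every element of the ground set is avoided by at least two members, and
\item[(A2)] when $k=3$, the family is contained in no $\T(S)$.
\end{itemize}
An intersecting family violates (A1) exactly when it lies in some $\F_0$ or $\F_1$. So Theorem~\ref{thm:main} is a statement about admissible families. We first check the examples.

\begin{fact}\label{fact:examples}
The family $\J_2$ and, when $k=4$, the families $\G_2$ and $\G_3$ are admissible and have $h(n,k)$ members. Moreover, $h(n,k)\ge2\binom{n-3}{k-2}+4$.
\end{fact}

\begin{proof}
Among the $k$-sets through $x_0$, the family $\J_2$ omits the $\binom{n-k-1}{k-1}$ sets disjoint from $E+x_1$ and the $\binom{n-k-2}{k-2}$ sets that contain $x_1$ and are disjoint from $E+x_2$. Hence $|\J_2|=h(n,k)$. For $k=4$, each of $|\G_2|=3\binom{n-3}2+n-3$, $|\G_3|=\binom{n-1}3-\binom{n-4}3+n-4$ and $h(n,4)$ equals $(n-3)(3n-10)/2$.

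Each family has at least two members avoiding $x_0$, and it includes all $k$-sets containing $\{x_0,e\}$ for every $e\in E$. This gives (A1). For $k=3$ it also shows that $\J_2\subseteq\T(S)$ would force $S=E+x_0$, which the member $\{x_0,x_1,x_2\}$ prevents.

Finally, fix distinct $e,e'\in E$. Then $\J_2$ has $2\binom{n-3}{k-2}$ members containing $x_0$ and exactly one of $e,e'$. Four further members are $E+x_0$, $E+x_1$, $E+x_2$ and any $k$-set that contains $x_0,x_1,x_2$ and avoids $e,e'$.
\end{proof}

We prove Theorem~\ref{thm:main} by induction on $n$, for all $k$ at once. Fix $n>2k\ge6$ and assume the theorem for all smaller ground sets. This assumption enters only through the next fact, which also covers the start of the induction.

\begin{fact}\label{fact:IH}
\begin{itemize}
\item[$(i)$] An admissible $k$-uniform family on $n-1$ elements has at most $h(n-1,k)$ members.
\item[$(ii)$] If $k\ge4$, then Theorem~\ref{thm:HM} holds for $(k-1)$-uniform families on $n-1$ elements.
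\end{itemize}
\end{fact}

\begin{proof}
If $n-1>2k$, then $(i)$ is part of the induction hypothesis. If $n-1=2k$, then the family cannot contain both a set and its complement, so its size is at most $\frac12\binom{2k}k=h(2k,k)$.

For $(ii)$, put $m=n-1$ and $r=k-1$, and consider a non-trivial intersecting $r$-uniform family on $m$ elements. If it is admissible, then by induction its size is at most $h(m,r)=|\F_1|+1-\binom{m-r-2}{r-2}<|\F_1|$. If not, then it lies in some $\F_1$, or $r=3$ and it lies in some $\T(S)$. In the last case $|\T(S)|=3m-8=|\F_1|$.
\end{proof}

The \emph{degree} of an element in a family $\h$ is the number of members containing it. We write $\h-v$ for the family of members avoiding $v$, with ground set $X-v$. The \emph{link} of $v$ is $\{H-v: v\in H\in\h\}$.

For distinct $y,v\in X$, the \emph{shift} $S_{yv}(\h)$ is obtained by replacing each member $H$ with $v\in H$ and $y\notin H$ by $H-v+y$, unless $H-v+y$ is already in $\h$. The shift has the same size as $\h$ and contains $\h-v$. It can only lower the degree of $v$ and raise that of $y$, and it leaves all other degrees unchanged.

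If $\h$ is intersecting, then so is $S_{yv}(\h)$. Indeed, two disjoint members would have to be a new set $A-v+y$ and an unmoved set $B$, with $A\cap B=\{v\}$ and $y\notin A\cup B$. As $B$ was not moved, $B-v+y$ is in $\h$; but this set is disjoint from $A$.

The following lemma is the main step.

\begin{lemma}\label{lem:shift}
Let $\h$ be admissible with $|\h|\ge h(n,k)$, and let $v$ have minimum degree in $\h$. If the link of $v$ is not intersecting, then there is $y\in X-v$ such that $S_{yv}(\h)$ is admissible and $v$ has smaller degree in $S_{yv}(\h)$ than in $\h$.
\end{lemma}

\begin{proof}
The degree of $v$ is at most $k|\h|/n<|\h|/2$, so Fact~\ref{fact:examples} gives $|\h-v|>\binom{n-3}{k-2}+2$. A pair of elements of $X-v$ lies in at most $\binom{n-3}{k-2}$ members of $\h-v$. Therefore
\begin{equation}\label{eq:pair}
\text{for every pair $P\subseteq X-v$, at least three members of $\h-v$ do not contain $P$.}
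\end{equation}

Choose $F,G\in\h$ with $F\cap G=\{v\}$. Since $|F\cup G|=2k-1\le n-2$, there are two elements $y,z$ outside $F\cup G$. By~\eqref{eq:pair} and the pigeonhole principle, one of them, say $y$, is avoided by two members of $\h-v$. Let $\h'=S_{yv}(\h)$. These two members remain in $\h'$, and no element other than $y$ gains degree, so $\h'$ satisfies (A1). The sets $F'=F-v+y$ and $G'=G-v+y$ are not in $\h$, since they are disjoint from $G$ and $F$, respectively. Hence $F$ and $G$ are moved, and the degree of $v$ drops.

It remains to check (A2). Suppose that $k=3$ and $\h'\subseteq\T(S)$. Each of $F'$ and $G'$ contains two elements of $S$, and $F'\cap G'=\{y\}$. So we may write $S=\{y,a,b\}$, $F=\{v,a,p\}$ and $G=\{v,b,q\}$. Every member of $\h-v$ lies in $\T(S)$ and meets $F$ and $G$. If it does not contain $\{a,b\}$, it must therefore be $\{y,a,q\}$ or $\{y,b,p\}$. This contradicts~\eqref{eq:pair}.
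\end{proof}

From now on, $\h$ is an admissible family of maximum size and $v$ is an element of minimum degree in $\h$. By Fact~\ref{fact:examples}, $|\h|\ge h(n,k)$. Apply Lemma~\ref{lem:shift} for as long as the link of $v$ is not intersecting. Each step lowers the degree of $v$ and no other degree. So $v$ keeps having minimum degree, and the process stops. We arrive at an admissible family $\h^*$ with $|\h^*|=|\h|$ in which the link $\LL$ of $v$ is intersecting. Moreover,
\begin{equation}\label{eq:alt}
\text{either $\h^*=\h$, or $v$ is the only element of minimum degree in $\h^*$.}
\end{equation}

A set $L\in\LL$ meets the members of $\h^*$ that avoid $v$, because $L+v$ does. It meets those that contain $v$, because $\LL$ is intersecting. Adding sets cannot destroy (A1) or (A2), and $\h^*$ has maximum size. Thus
\begin{equation}\label{eq:cover}
\text{each $L\in\LL$ meets every member of $\h^*$, and all $k$-sets containing $L$ belong to $\h^*$.}
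\end{equation}
We bound the two terms in $|\h^*|=|\h^*-v|+|\LL|$ separately.

\begin{lemma}\label{lem:delete}
We have $|\h^*-v|\le h(n-1,k)$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:IH}$(i)$, it suffices to show that $\h^*-v$ is admissible. Let $x\in X-v$. If some $L\in\LL$ avoids $x$, then by~\eqref{eq:cover} the $n-k-1\ge2$ sets $L+w$ with $w\notin L\cup\{v,x\}$ are members of $\h^*-v$ avoiding $x$. Otherwise all members of $\h^*$ that avoid $x$ lie in $\h^*-v$. So (A1) holds.

Suppose that $k=3$ and $\h^*-v\subseteq\T(S)$ for some $S\subseteq X-v$. Given $L\in\LL$, choose $w\notin S\cup L\cup\{v\}$, which is possible as $n\ge7$. Then $L+w\in\h^*-v$, so $L\subseteq S$. Hence $\h^*\subseteq\T(S)$, a contradiction.
\end{proof}

By Pascal's rule,
\[
\ell:=h(n,k)-h(n-1,k)=\binom{n-2}{k-2}-\binom{n-k-2}{k-2}-\binom{n-k-3}{k-3}.
\]

\begin{lemma}\label{lem:link}
We have $|\LL|\le\ell$.
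\end{lemma}

\begin{proof}
\textbf{Case 1.} \emph{Some $c\in X-v$ lies in every member of $\LL$.}
Let $Z=X\setminus\{v,c\}$, and let $\B$ be the family of members of $\h^*$ that avoid $c$. These members also avoid $v$, so they are subsets of $Z$. Using (A1), choose distinct $B_1,B_2\in\B$ and $x_1\in B_1\setminus B_2$. Call a $(k-2)$-subset of $Z$ \emph{excluded} if it is disjoint from $B_1$, or if it contains $x_1$ and is disjoint from $B_2$. There are $\binom{n-k-2}{k-2}$ sets of the first kind and $\binom{n-k-3}{k-3}$ of the second, and no set is of both kinds. So exactly $\ell$ of the $(k-2)$-subsets of $Z$ are not excluded. For $L\in\LL$, the set $L-c$ meets every member of $\B$ and hence is not excluded. Thus $|\LL|\le\ell$.

\smallskip
\noindent\textbf{Case 2.} \emph{The family $\LL$ is non-trivial.}
If $k=3$, then $\LL$ is an intersecting graph that is not a star, that is, a triangle on some $3$-set $S$. Then~\eqref{eq:cover} gives $\h^*\subseteq\T(S)$, contrary to (A2). So $k\ge4$, and Fact~\ref{fact:IH}$(ii)$ and Pascal's rule yield
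\begin{equation}\label{eq:case2}
|\LL|\le\binom{n-2}{k-2}-\binom{n-k-1}{k-2}+1=\ell+1-\binom{n-k-3}{k-4}\le\ell .
\end{equation}
This proves the lemma.
\end{proof}

The two lemmas give
\begin{equation}\label{eq:total}
h(n,k)\le|\h|=|\h^*-v|+|\LL|\le h(n-1,k)+\ell=h(n,k),
\end{equation}
which proves the inequality in Theorem~\ref{thm:main}.

\section{The uniqueness in Theorem~\ref{thm:main}}

We keep the notation of Section~\ref{sec:ineq}. Since $\h$ was an arbitrary admissible family of maximum size, it remains to show that $\h$ is one of the listed families. Equality holds throughout~\eqref{eq:total}, so $|\h^*|=h(n,k)$ and $|\LL|=\ell$.

\subsection{The family after the shifts}

\begin{lemma}\label{lem:structure}
Either $\h^*$ is a $\J_2$, or $k=4$ and $\h^*$ is a $\G_2$ or a $\G_3$. In each case $v$ lies outside the core.
\end{lemma}

\begin{proof}
We follow the two cases of Lemma~\ref{lem:link}.

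\smallskip
\noindent\textbf{Case 1.}
As $|\LL|=\ell$, every $(k-2)$-subset of $Z$ that is not excluded has the form $L-c$ with $L\in\LL$. It therefore meets every member of $\B$. Put $E=B_1-x_1$, and suppose that some $B\in\B$ avoids some $e\in E$. The set $Z\setminus(B+x_1)$ has at least $n-k-3\ge k-2$ elements, so it has a $(k-2)$-subset containing $e$. This subset is not excluded and is disjoint from $B$, which is impossible. Hence all members of $\B$ contain $E$, and we may write $B_2=E+x_2$.

Suppose that $\B$ has a third member $B_3=E+x_3$. If $k\ge4$, then $Z\setminus B_3$ has a $(k-2)$-subset containing $x_1$ and $x_2$. It is not excluded and is disjoint from $B_3$, which is again impossible. If $k=3$, then a triple through $c$ cannot contain all of $x_1,x_2,x_3$, so every member of $\h^*$ through $c$ meets $E$. Then $\h^*\subseteq\T(E+c)$, contrary to (A2). So $\B=\{B_1,B_2\}$ and $\h^*\subseteq\J(E,c,x_1,x_2)$. These two families have the same size, so they are equal.

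\smallskip
\noindent\textbf{Case 2.}
Equality in~\eqref{eq:case2} requires $\binom{n-k-3}{k-4}=1$, and so $k=4$, because $n-k-3>k-4$. It also requires $\LL$ to be extremal in Theorem~\ref{thm:HM}. By Fact~\ref{fact:IH}$(ii)$, $\LL$ is a $3$-uniform family $\G(E,c)$ on $X-v$ with $|E|\in\{2,3\}$. Every member of the $4$-uniform family $\G(E,c)$ on $X$ contains $E$ or a pair $\{c,e\}$ with $e\in E$, and hence contains a member of $\LL$. By~\eqref{eq:cover}, $\h^*$ contains this $4$-uniform family. By Fact~\ref{fact:examples} the two have the same size, so they are equal.

\smallskip
In both cases the core was chosen inside $X-v$.
\end{proof}

\subsection{No shift took place}\label{sec:noshift}

The core of $\h^*$ has at most $k+2\le n-2$ elements, so some $w\ne v$ also lies outside it. Exchanging $v$ and $w$ maps $\h^*$ to itself, and so $v$ and $w$ have the same degree in $\h^*$. By~\eqref{eq:alt}, $\h=\h^*$. This completes the induction and the proof of Theorem~\ref{thm:main}.\qed

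\section{Concluding remarks}

The argument for Fact~\ref{fact:IH}$(ii)$ deduces Theorem~\ref{thm:HM} from Theorem~\ref{thm:main} with the same parameters. Since $|\F_1|<|\F_0|$, Theorem~\ref{thm:EKR} follows as well for $k\ge3$ and $n>2k$, with the star as its only extremal family. In this range, one induction thus proves all three theorems.

The next step of the hierarchy, in which the extremal families of Theorem~\ref{thm:main} are also forbidden, was settled by Kostochka and Mubayi~\cite{KM} for large $n$. For all $n>2k$ it was settled by Kupavskii~\cite{Kup} when $k\ge5$ and by Huang and Peng~\cite{HP} when $k\ge4$. Polcyn and Ruci\'nski~\cite{PR} determined the whole hierarchy for $k=3$. The observation in Section~\ref{sec:noshift} is not specific to our setting: a family with two elements of minimum degree never arises from a different family by shifting away from an element of minimum degree. It would be interesting to know whether Lemma~\ref{lem:shift} has an equally simple analogue at the later steps.

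\begin{thebibliography}{99}

\bibitem{BW}
D.~Bulavka and R.~Woodroofe, \emph{A short proof of the Hilton--Milner theorem}, arXiv:2411.02513.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko and R.~Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 313--320.

\bibitem{F87}
P.~Frankl, \emph{Erd\H{o}s--Ko--Rado theorem with conditions on the maximal degree}, J. Combin. Theory Ser. A \textbf{46} (1987), 252--263.

\bibitem{FF}
P.~Frankl and Z.~F\"uredi, \emph{Non-trivial intersecting families}, J. Combin. Theory Ser. A \textbf{41} (1986), 150--153.

\bibitem{GXZ}
G.~Ge, Z.~Xu and X.~Zhao, \emph{Algebraic approach to stability results for Erd\H{o}s--Ko--Rado theorem}, arXiv:2410.22676.

\bibitem{HK}
J.~Han and Y.~Kohayakawa, \emph{The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton--Milner family}, Proc. Amer. Math. Soc. \textbf{145} (2017), 73--87.

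\bibitem{HM}
A.~J.~W. Hilton and E.~C. Milner, \emph{Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{18} (1967), 369--384.

\bibitem{HP}
Y.~Huang and Y.~Peng, \emph{Stability of intersecting families}, arXiv:2205.05394.

\bibitem{KM}
A.~Kostochka and D.~Mubayi, \emph{The structure of large intersecting families}, Proc. Amer. Math. Soc. \textbf{145} (2017), 2311--2321.

\bibitem{Kup}
A.~Kupavskii, \emph{Structure and properties of large intersecting families}, arXiv:1810.00920.

\bibitem{KZ}
A.~Kupavskii and D.~Zakharov, \emph{Regular bipartite graphs and intersecting families}, J. Combin. Theory Ser. A \textbf{155} (2018), 180--189.

\bibitem{PR}
J.~Polcyn and A.~Ruci\'nski, \emph{A hierarchy of maximal intersecting triple systems}, arXiv:1608.06114.

\bibitem{WLFLY}
Y.~Wu, Y.~Li, L.~Feng, J.~Liu and G.~Yu, \emph{Maximal intersecting families revisited}, Discrete Math. \textbf{349} (2026), Paper No.~114654.

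\end{thebibliography}

\end{document}
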